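\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\As}{\mathcal{A}s}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\LIM}{LIM}

\title[Multiplicative formality from logarithmic forms]{Multiplicative formality of the Kontsevich operad from logarithmic forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Songhafouo Tsopm\'en\'e and Moriya proved that for $N\geq 3$ the Kontsevich operad $\K_N$ is formal over $\R$ as a multiplicative operad. Both deduce this from the relative formality of the little disks operad, whose known proofs need semi-algebraic fibre integration, graph complexes or the Grothendieck--Teichm\"uller group. We give a short proof that assumes no formality theorem and uses no model categories. We write $\R^N=\R^{N-2}\times\C$ and integrate the forms $d\log(z_a-z_b)$ of the second factor over products of simplices. Counting logarithms gives a derivation, and its homotopy eigenspaces give formality. The proof also works over $\Q$.
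\end{abstract}

\maketitle

\section{Introduction}

The \emph{Kontsevich operad} $\K_N$ records the directions between the points of a configuration in $\R^N$. The space $\K_N(n)$ is the closure in $(S^{N-1})^{\binom n2}$ of the set of families $\big((c_b-c_a)/|c_b-c_a|\big)_{a<b}$, where $c_1,\dots,c_n\in\R^N$ are distinct. In a composite $v\circ_i v'$, two inputs of $v'$ keep their direction from $v'$. Every other pair takes its direction from $v$, the inputs of $v'$ being placed at $i$. Points arranged in increasing order on the first coordinate axis define a morphism from the associative operad, so $\K_N$ is a \emph{multiplicative operad}. It therefore has an associated cosimplicial space $\K_N^\bullet$. Sinha \cite{sin06} showed that for $N\geq4$ this is a model for the space of long knots modulo immersions.

For $N\geq4$, Lambrechts, Turchin and Voli\'c \cite{ltv} proved that the rational homology spectral sequence of $\K_N^\bullet$ collapses. Songhafouo Tsopm\'en\'e \cite[Theorem 1.3]{st} and, independently, Moriya \cite{moriya} then obtained the case $k=\R$ of the following stronger statement.

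\begin{thm}\label{main}
Let $N\geq3$ and let $k$ be a subfield of $\C$. There are a multiplicative operad $\mathcal Q$ and quasi-isomorphisms of multiplicative operads
\[
S_*(\K_N;k)\xleftarrow{\ \sim\ }\mathcal Q\xrightarrow{\ \sim\ }H_*(\K_N;k).
\]
\end{thm}

\begin{coro}\label{cor}
For $N\geq3$ the cosimplicial space $\K_N^\bullet$ is formal over $k$, and its homology Bousfield--Kan spectral sequence over $k$ collapses at $E^2$.
\end{coro}

The proofs in \cite{st,moriya} have two stages. The first is the formality of the map from little intervals to little $N$-disks. The second makes the multiplication strict, using left properness for operads. Nearly all the difficulty is in the first stage. There the authors cite the memoir \cite{lv}, which carries out Kontsevich's argument \cite{kont} with graph complexes and the semi-algebraic de Rham theory of \cite{hltv}. The first stage can also be obtained from the obstruction theory of Fresse and Willwacher \cite{fw}. Another route, due to Boavida de Brito and Horel \cite{bh}, combines the Grothendieck--Teichm\"uller action with an additivity theorem for completed configuration categories. These last two routes work over $\Q$, so the rational statement is not new. What we offer is a simpler proof.

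We prove both stages here. Besides elementary algebraic topology and Stokes' formula, we use only two classical facts.
\begin{itemize}
\item[\textbf{(A)}] The map from the configuration space of $n$ points in $\R^N$ to $\K_N(n)$ is a homotopy equivalence. Permuting labels makes $\K_N$ a symmetric operad, whose homology is the Poisson operad with bracket of degree $N-1$. In particular, $H_*\K_N$ is generated as a symmetric operad by $H_0\K_N(0)$, $H_0\K_N(2)$ and $H_{N-1}\K_N(2)$ (Sinha \cite{sin04,sin06}, Cohen \cite{cohen}).
\item[\textbf{(B)}] For finitely many hyperplanes $\{f=0\}$ in $\C^n$, the algebra of differential forms generated by the $df/f$ maps isomorphically onto the complex cohomology of the complement (Brieskorn \cite{bri}).
\end{itemize}

The idea is as follows. Replace a little $N$-disk by the product of a ball in $\R^{N-2}$ and a disk in $\C$. Chains on the resulting operad can be replaced by products $\sigma\times\tau$ of simplices, one for each factor. Whenever two balls meet somewhere on $\sigma$, the corresponding disks are disjoint on all of $\tau$. Their centres then give a form $d\log(z_a-z_b)$ that can be integrated over $\tau$. These integrals respect composition once the inserted disks are made infinitely small. The number of logarithms thus defines a weight. The bracket has weight one, and the multiplication has weight zero because it lives in the factor $\R^{N-2}$. Formality follows from this by linear algebra.

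\begin{rem}
Several ingredients have earlier sources. Putting weights on a plane factor of $\R^N$ is the strategy of \cite{bh}, which is the closest work to ours. For $N=2$, logarithmic forms were used to prove formality by Vaintrob \cite{vai} and by Dupont, Panzer and Pym \cite{dpp}, within logarithmic algebraic geometry and following a suggestion of Beilinson. Our cutoff regularization is the classical one; see \cite{dppint}. The trees of Section~\ref{trees} are a form of the Boardman--Vogt construction \cite{bv}, and the map $\psi$ adapts Salvatore's comparison with compactified configuration spaces \cite{sal}. Lemma~\ref{euler} is a variant of the principle that pure weights imply formality \cite{sul,gnpr,pet,ch}; for criteria using Euler derivations, see \cite{mr,emp}. Lemma~\ref{strict} is the second stage of \cite{st,moriya}, proved by the same K\"unneth argument that Moriya uses for left properness. The simplification comes from combining product chains, cutoff integrals and homotopy eigenspaces, which together replace the first stage.
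\end{rem}

\noindent\textbf{Outline of the paper.}
Section~\ref{alg} contains two algebraic lemmas. In Section~\ref{geom} we construct the objects to which they apply, and we deduce Theorem~\ref{main} and Corollary~\ref{cor}.

\section{Derivations and equivalences of multiplicative operads}\label{alg}

Operads in this section are non-symmetric operads in non-negatively graded chain complexes, with arities $n\geq0$. Signs follow the Koszul rule. The \emph{associative operad} $\As$ is $k$ in every arity.

\begin{defn}
A \emph{multiplicative operad} is an operad $\M$ with a morphism $\alpha\colon\As\to\M$. A \emph{pseudo-operad} has compositions $\circ_i$ satisfying the operad axioms, but need not have an identity. A \emph{bimodule} over a pseudo-operad $W$ is a sequence $B$ of complexes, with compositions by $W$ on both sides that make $W\oplus B$ a pseudo-operad in which $B\circ_iB=0$. \emph{Derivations} have degree zero and commute with the differential.
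\end{defn}

The first lemma derives formality over $k$ from a derivation defined only over $\C$.

\begin{lem}\label{euler}
Let $A\subset W$ be pseudo-operads over $k$, let $T$ be a pseudo-operad over $\C$ with a derivation $\delta$, and let $\Phi\colon W\to T$ be a $k$-linear morphism. Suppose that
\begin{enumerate}
\item $\Phi$ induces a quasi-isomorphism $W\otimes_k\C\to T$;
\item $\delta$ acts on $H_qT$ as multiplication by $q$, for all $q$;
\item $\delta\Phi(A)=0$.
\end{enumerate}
Then there are a morphism of pseudo-operads $A\to Z$ and quasi-isomorphisms $W\leftarrow Z\to H_*W$. Their restrictions to $A$ are the inclusion and the composite $A\to H_0A\to H_0W$.
\end{lem}

\begin{proof}
Write $\C=k\oplus U$ as a $k$-vector space. Let $B$ be the mapping cone of the map of $W$-bimodules $W\otimes_kU\to T$, $w\otimes u\mapsto u\Phi(w)$. Let $\iota,\theta\colon W\to B$ be $\Phi$ and $\delta\Phi$, followed by the inclusion $T\subset B$. By (1), $\iota$ is a quasi-isomorphism, and by (2), $\theta=q\iota$ on $H_qW$. Moreover
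\begin{equation}\label{leib}
\iota(w\circ_iw')=\iota w\circ_iw'=w\circ_i\iota w',\qquad
\theta(w\circ_iw')=\theta w\circ_iw'+w\circ_i\theta w'.
\end{equation}

For $j\geq0$ let $F^j$ be the homotopy fibre of $\theta-j\iota$, that is,
\[
F^j=W\oplus s^{-1}B,\qquad d(w,s^{-1}b)=\big(dw,\ s^{-1}(\theta w-j\iota w-db)\big).
\]
By \eqref{leib}, the compositions of the square-zero extension $W\oplus s^{-1}B$ are chain maps $F^j\otimes F^{j'}\to F^{j+j'}$. On $H_qW$ the map $\theta-j\iota$ is bijective for $q\neq j$ and zero for $q=j$. The long exact sequence therefore gives
\[
H_qF^j=0\quad(q>j),\qquad H_jF^j\xrightarrow{\ \cong\ }H_jW .
\]

Let $Z^j\subset F^j$ consist of the cycles in degree $j$ and of everything in higher degrees. Its homology is $H_jW$, concentrated in degree $j$, and $Z=\bigoplus_{j\geq0}Z^j$ is a pseudo-operad. Define $Z\to W$ by $(w,x)\mapsto w$. Define $Z\to H_*W$ on $Z^j$ by $(w,x)\mapsto[w]$ in degree $j$, and by zero in higher degrees. Both maps are quasi-isomorphisms of pseudo-operads. By (3), $a\mapsto(a,0)\in Z^0$ is a morphism $A\to Z$, and it has the required composites.
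\end{proof}

The second lemma restores the identity and the strict multiplication.

\begin{lem}\label{strict}
Let $(\M_1,\alpha_1)$ and $(\M_2,\alpha_2)$ be multiplicative operads. Let $A\to Z$ be a morphism of pseudo-operads, and let $\pi\colon A\to\As$ and $f_i\colon Z\to\M_i$ be quasi-isomorphisms of pseudo-operads with $f_i|_A=\alpha_i\pi$ for $i=1,2$. Then there are quasi-isomorphisms of multiplicative operads $\M_1\leftarrow\mathcal Q\to\M_2$.
\end{lem}

\begin{proof}
Freely adjoin to $A$ cycles mapping onto $H_*Z$. Then adjoin generators that kill the kernel on homology, and repeat this step countably often. We obtain a quasi-isomorphism $A\langle V\rangle\to Z$, in which the boundary of each generator in $V$ involves only $A$ and earlier generators. Let $\As\langle V\rangle$ be the pushout along $\pi$.

As a graded space, $A\langle V\rangle$ is a direct sum of tensor products, indexed by planar rooted trees. Each vertex carries either a generator or a factor $A(n)$, and no two vertices of the latter kind are adjacent. The same description holds for $\As\langle V\rangle$. Give each generator in turn a positive integer \emph{size}, larger than the total size of the generators in any tree occurring in its boundary. Filter by total size. On the associated graded only the differential of $A$ remains. By the K\"unneth formula, $A\langle V\rangle\to\As\langle V\rangle$ is a quasi-isomorphism. Hence the $f_i$ induce quasi-isomorphisms $g_i\colon\As\langle V\rangle\to\M_i$ extending the $\alpha_i$.

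Let $e\in\As(1)$ be the identity of $\As$, and let $\mathcal Q\subset\As\langle V\rangle$ be the image of the idempotent chain map $\Pi(x)=e\circ x\circ(e,\dots,e)$. Then $\mathcal Q$ is an operad with identity $e$, and it contains $\As$. Since $g_1\Pi=g_1$, the map $\Pi$ is the identity on homology. So the $g_i$ restrict to quasi-isomorphisms on $\mathcal Q$.
\end{proof}

\section{Formality of the Kontsevich operad}\label{geom}

We write $S_*$ for normalized singular chains over $k$, with the shuffle product. Unnormalized chains map to these by a multiplicative quasi-isomorphism, so the choice does not matter. We shall construct morphisms
\[
S_*\K_N\xleftarrow{\ \Psi\ }W\xrightarrow{\ \Phi\ }T .
\]

\subsection{Chains on products of balls}

A \emph{little ball} in $\R^d$ is a map $u\mapsto c+ru$ from the closed unit ball to itself, with $r>0$. We identify it with its closed image. Let $X(n)$ and $Y(n)$ be the convex sets of $n$-tuples of little balls in $\R^{N-2}$ and in $\C$ respectively, \emph{with overlaps allowed}. Composition of maps makes $X$ and $Y$ operads. A point $(x,y)$ of $X(n)\times Y(n)$ gives $n$ \emph{boxes} $x_a\times y_a$ in $\R^{N-2}\times\C=\R^N$. The open subsets $D(n)$ where the boxes are pairwise disjoint form a suboperad. Shrinking the boxes shows, as for little cubes, that taking centres is a homotopy equivalence from $D(n)$ to the configuration space.

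For a graph $G$ on $\{1,\dots,n\}$, let $Y_G\subset Y(n)$ be the open set where $y_a\cap y_b=\emptyset$ for every edge $ab$. Let $G\circ_iG'$ be obtained by substituting $G'$ for the vertex $i$ and joining every vertex of $G'$ to every neighbour of $i$. Then $Y_G\circ_iY_{G'}\subset Y_{G\circ_iG'}$.

For a singular simplex $\sigma$ of $X(n)$, let $G(\sigma)$ have an edge $ab$ when $x_a$ and $x_b$ meet at some point of $\sigma$. For a simplex $\tau$ of $Y(n)$ we have $\sigma\times\tau\subset D(n)$ if and only if $\tau\subset Y_{G(\sigma)}$. Put
\[
P(n)=\bigoplus_\sigma\sigma\otimes S^\infty_*(Y_{G(\sigma)})\ \subset\ S_*X(n)\otimes S_*Y(n),
\]
where $\sigma$ runs over the non-degenerate simplices and $S_*^\infty$ denotes smooth chains. This is a suboperad, and the shuffle product is a morphism $P\to S_*D$.

\begin{lem}\label{prod}
The morphism $P\to S_*D$ is a quasi-isomorphism.
\end{lem}

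\begin{proof}
Consider the products of open sets $V\times V'$ contained in $D(n)$. They are closed under intersection. For a finite family of them, the map
\[
\textstyle\sum S_*V\otimes S^\infty_*V'\longrightarrow\sum S_*(V\times V')
\]
between sums of subcomplexes is a quasi-isomorphism. For one product this is the Eilenberg--Zilber theorem, together with the fact that smooth chains compute the homology of open subsets of a convex set. The general case follows by Mayer--Vietoris and induction on the size of the family. Now pass to the union over all families. The left side becomes $P(n)$, because a compact product in $D(n)$ lies in an open product in $D(n)$. The right side becomes the complex of small chains of an open cover of $D(n)$.
\end{proof}

Let $L(n)\subset X(n)$ consist of the disjoint balls centred on the first coordinate axis in increasing order. This uses $N\geq3$. The $L(n)$ are non-empty and convex, and they form a suboperad. We embed $S_*L$ in $P$ by taking every $y_a$ to be the whole unit disk.

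\subsection{Trees and the map to the Kontsevich operad}\label{trees}

Freely adjoin to the operad $P$ two unary operations $p$ and $h$, of degrees $0$ and $1$, with $dp=0$ and $dh=1-p$. The result $P\langle p,h\rangle$ is spanned by planar rooted trees whose vertices are labelled by elements of $P$ and whose inner edges are labelled $p$ or $h$. If we use $1-p$ and $h$ as edge labels instead, the complex splits as a sum over trees of tensor products, with one acyclic factor for each inner edge. So $P\to P\langle p,h\rangle$ is a quasi-isomorphism.

Let $W$ be $P\langle p,h\rangle$ with the new compositions
\[
w\bullet_iw'=w\circ_i(p\circ_1w'),
\]
which graft two trees along a new edge labelled $p$. This is a pseudo-operad. Let $A\subset W$ be the same construction applied to $S_*L$. The augmentation of $S_*L$, with $p\mapsto1$ and $h\mapsto0$, gives a quasi-isomorphism $\pi\colon A\to\As$.

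\begin{lem}\label{psi}
There is a quasi-isomorphism of pseudo-operads $\Psi\colon W\to S_*\K_N$ with $\Psi|_A=\alpha\pi$. On $P$ it is induced by taking the directions between the centres of the boxes.
\end{lem}

\begin{proof}
A box is an affine map $u\mapsto c+\Lambda u$, where $\Lambda$ scales the two factors of $\R^N$ by positive numbers $\rho$ and $r$. For such a $\Lambda$ and $t\in[0,1]$ put
\[
\Lambda^{(t)}=t\Lambda+(1-t)\min(\rho,r)\,\mathrm{id}.
\]
This is homogeneous in $\Lambda$, positive, and at most $\Lambda$. It equals $\Lambda$ at $t=1$ and is scalar at $t=0$.

Fix a tree with $n$ leaves. Label its vertices by points of $D$ and its inner edges by numbers $t_e\in[0,1]$. We compose the boxes from the root upwards, shrinking the current box about its centre at each edge. Precisely, let $t_v$ be the product of the $t_e$ between the vertex $v$ and the root, and put $\Lambda_v=\mathrm{id}$ at the root vertex. If $e$ leads from $v$ up to $v'$ through a box with linear part $\Lambda$, put $\Lambda_{v'}=(\Lambda_v\Lambda)^{(t_e)}$. Place the leaf $a$ at
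\[
c_a=\sum_v t_v\Lambda_vc_{v,a},
\]
where $v$ runs along the path to $a$, and $c_{v,a}$ is the centre of the box of $v$ through which this path passes.

If the paths to $a$ and $b$ separate at $v$, then
\[
c_b-c_a=t_v\Lambda_v(u_b-u_a),\qquad
u_a=\Lambda_v^{-1}\sum_{v'\geq v}(t_{v'}/t_v)\,\Lambda_{v'}c_{v',a}.
\]
Here $v'$ runs along the path from $v$ to $a$, and $t_{v'}/t_v$ means the product of the $t_e$ between $v$ and $v'$. Because $\Lambda^{(t)}\leq\Lambda$, the points $u_a$ and $u_b$ lie in two different boxes of $v$. So $u_a\neq u_b$, even when some $t_e$ vanish. The directions of the vectors $\Lambda_v(u_b-u_a)$ thus define a continuous map $\psi$ from the space of labellings to the closed set $\K_N(n)$.

At $t_e=1$, the map $\psi$ agrees with the map for the tree in which $e$ is contracted and the two adjacent labels are composed. At $t_e=0$, it is the composite in $\K_N$ of the maps for the two subtrees separated by $e$. Indeed, seen from a vertex below $e$, the leaves above $e$ all sit at the centre of their common box. And $\Lambda_{v'}$ is scalar at the vertex $v'$ just above $e$, so by homogeneity the directions among those leaves depend only on the upper subtree.

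For a tree in $W$, take the shuffle product of its vertex labels, of the point $0$ for each edge $p$, and of the interval $[0,1]$ for each edge $h$. Let $\Psi$ be the image of this chain under $\psi$. The two boundary properties show that $\Psi$ is a chain map and respects compositions. It is a quasi-isomorphism on $P$, by Lemma~\ref{prod} and \textbf{(A)}, and hence on $W$. When the labels come from $L$, all the $c_a$ lie in order on the axis, so $\psi$ is constant at the multiplication. This gives $\Psi|_A=\alpha\pi$.
\end{proof}

\subsection{Logarithmic forms}\label{forms}

Let $z_a$ and $r_a$ be the centre and radius of the disk $y_a$. Let $\Omega_G$ be the complex dg algebra of forms on $Y_G$ generated by
\[
\omega_{ab}=d\log(z_a-z_b)\quad(ab\text{ an edge of }G),\qquad \ell_a=\log r_a,\qquad d\ell_a .
\]
It is the tensor product of the algebra generated by the $\omega_{ab}$ with the free graded commutative algebra on the $\ell_a$ and $d\ell_a$, whose cohomology is $\C$. Taking centres is a homotopy equivalence from $Y_G$ to the complement in $\C^n$ of the hyperplanes $z_a=z_b$, $ab\in G$. By \textbf{(B)}, integration is therefore a quasi-isomorphism
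\begin{equation}\label{derham}
S^\infty_*(Y_G)\otimes_k\C\longrightarrow\Omega_G^*
\end{equation}
to the graded dual of $\Omega_G$. We give every generator \emph{weight} one. The differential preserves weight.

Consider functions of $\eps\to0^+$ of the form $f(\eps)=Q(\log\eps)+O(\eps|\log\eps|^m)$, for some polynomial $Q$ and some $m$. They form a ring $\mathcal R$, and $\LIM f=Q(0)$ is a ring homomorphism $\mathcal R\to\C$.

Let $[t]\in Y(1)$ be the disk with centre $0$ and radius $t$. Pull a form back along $(y,y')\mapsto y\circ_i([\eps]\circ_1y')$ and apply $\LIM$ pointwise. This defines an algebra map
\[
\gamma\colon\Omega_{G\circ_iG'}\longrightarrow\Omega_G\otimes\Omega_{G'}.
\]
Indeed, for vertices $a,b$ of $G'$ and $j,l\neq i$ of $G$, and with primes marking forms in $\Omega_{G'}$, one finds
\begin{equation}\label{gamma}
\omega_{jl}\mapsto\omega_{jl},\quad
\omega_{aj}\mapsto\omega_{ij},\quad
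\omega_{ab}\mapsto d\ell_i+\omega'_{ab},\quad
\ell_j\mapsto\ell_j,\quad
\ell_a\mapsto\ell_i+\ell'_a,
\end{equation}
and $d\ell_j$, $d\ell_a$ go to the differentials of the last two expressions. These formulas show that $\gamma$ commutes with $d$, preserves weight, is coassociative, and is compatible with the inclusions $\Omega_H\subset\Omega_G$ for subgraphs $H\subset G$.

Now replace smooth chains by $\Omega_G^*$ in the definition of $P$:
\[
T(n)=\bigoplus_\sigma\sigma\otimes\Omega^*_{G(\sigma)} .
\]
The differential is that of a tensor product, functionals being restricted to the smaller graphs of the faces of $\sigma$. The compositions are those of $S_*X$, tensored with the transpose of $\gamma$. This makes sense because every simplex of $\sigma\circ_i\sigma'$ has its graph contained in $G(\sigma)\circ_iG(\sigma')$, so that we can again restrict. Thus $T$ is an operad over $\C$.

Integration defines a chain map $I\colon P\to T$. Filtering by $\dim\sigma$ and using \eqref{derham}, we see that $P\otimes_k\C\to T$ is a quasi-isomorphism. The map $I$ does not respect compositions, and the next lemma corrects this.

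Let $\delta$ be the transpose of the operator that multiplies forms of weight $m$ by $(N-1)m$. Since $d$ and $\gamma$ preserve weight, $\delta$ is a derivation of $T$.

\begin{lem}\label{phi}
The map $I$ extends to a morphism of pseudo-operads $\Phi\colon W\to T$ with $\delta\Phi(A)=0$.
\end{lem}

\begin{proof}
For $0<\eps<1$ let $s_\eps\colon P\langle p,h\rangle\to P$ be the operad morphism that is the identity on $P$, sends $p$ to $1\otimes[\eps]$, and sends $h$ to $1$ tensored with the straight path from $[\eps]$ to $[1]$. We shall put
\[
\Phi(w)=\LIM\, I(s_\eps w),
\]
where $\LIM$ is applied to each integral. Once this is defined, it is a chain map extending $I$, because every $Is_\eps$ is one.

\emph{The integrals.} Let $w$ be a tree with vertex labels $\sigma_v\otimes\tau_v$ and set of inner edges $E$. Let $\Delta$ be the product of the domains of the $\tau_v$, and let $G$ be the composite of the graphs $G(\sigma_v)$. Composing the $\tau_v$, with $[t_e]$ inserted on each edge, gives a map $y\colon\Delta\times(0,1]^E\to Y_G$. Up to sign, $s_\eps w$ is the composite of the $\sigma_v$, which does not depend on $\eps$, tensored with the image under $y$ of
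\[
C_\eps=\Delta\times\prod_{e\in E}J_e,\qquad
J_e=\{\eps\}\text{ for an edge }p,\quad J_e=[\eps,1]\text{ for an edge }h.
\]
So we must study $\int_{C_\eps}y^*\beta$ for $\beta\in\Omega_G$.

Call a form \emph{tame} if it is a polynomial in the $\log t_e$ and $dt_e/t_e$ whose coefficients are smooth forms on the compact space $\Delta\times[0,1]^E$. Suppose that $ab$ is an edge of $G$ and that the paths to $a$ and $b$ separate at $v$. Then, along $y$,
\begin{equation}\label{unit}
z_a-z_b=t_v\,f_{ab},
\end{equation}
where $t_v$ is again the product of the $t_e$ below $v$. The function $f_{ab}$ is a product of radii of the labels, times the difference of two points in disjoint disks of $\tau_v$. It is therefore smooth and nowhere zero on $\Delta\times[0,1]^E$. Likewise $r_a$ is a monomial in the $t_e$ times a smooth positive function. Hence $y^*\beta$ is tame.

\emph{The integral of a tame form over $C_\eps$ lies in $\mathcal R$.} After integrating over $\Delta$, we are left with a sum of integrals of
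\[
f(t)\prod_{e\in E}(\log t_e)^{m_e}\prod_{e\text{ labelled }h}dt_e/t_e,
\]
with $f$ smooth on $[0,1]^E$. Taylor's formula in each variable gives $f=\sum_{F\subset E}f_F\prod_{e\in F}t_e$, where $f_F$ is smooth and depends only on the variables in $F$. In the term indexed by $F$, the variables outside $F$ contribute a monomial in $\log\eps$. The variables in $F$ contribute a constant plus $O(\eps|\log\eps|^m)$, since the factors $t_e$ cancel the poles. This proves the claim, so $\Phi$ is defined.

\emph{Compositions.} Let $w=w'\bullet_iw''$, let $e$ be the new edge, and let $y',y''$ be the maps associated with $w',w''$. In the algebra of tame forms,
\[
y^*\beta\equiv(y'\times y'')^*\gamma(\beta)\quad\text{modulo the ideal }(t_e,\ \log t_e,\ dt_e/t_e).
\]
It is enough to check this on generators, using \eqref{gamma}. For $\omega_{jl}$ and $\ell_j$ the two sides are equal. For $\ell_a$ they differ by $\log t_e$, and for $d\ell_a$ and $\omega_{ab}$ they differ by $dt_e/t_e$. For $\omega_{aj}$, the function $f_{aj}$ of \eqref{unit} restricts at $t_e=0$ to the function $f_{ij}$ of $w'$, and a smooth form is congruent to its restriction to $t_e=0$.

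On $C_\eps$ we have $t_e=\eps$. The integral of an element of the ideal thus lies in $\eps\mathcal R+(\log\eps)\mathcal R$, on which $\LIM$ vanishes. By Fubini's theorem and the multiplicativity of $\LIM$, we conclude that $\Phi(w)=\Phi(w')\circ_i\Phi(w'')$.

\emph{The multiplication.} For a tree in $A$, the graph $G$ has no edges and each $y^*\ell_a$ is a sum of some of the $\log t_e$. A form of weight $m$ then integrates to a constant multiple of $(\log\eps)^m$. So $\Phi(w)$ vanishes on forms of positive weight, which means that $\delta\Phi(w)=0$.
\end{proof}

\subsection{Proof of Theorem~\ref{main} and Corollary~\ref{cor}}

\begin{proof}[Proof of Theorem~\ref{main}]
We check the hypotheses of Lemma~\ref{euler}. Condition (1) holds because $\Phi$ extends $I$, and (3) is part of Lemma~\ref{phi}.

For (2), identify $H_*T$ with $H_*(\K_N;\C)$ by means of $\Phi$ and $\Psi$. This identification respects compositions. It also respects permutations of labels, because $I$ and $\Psi|_P$ do. Since $\delta$ commutes with permutations, it induces a derivation of the symmetric operad $H_*(\K_N;\C)$. Multiplication by the degree is another such derivation, so by \textbf{(A)} it suffices to compare the two in arities $n\leq2$.

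In these arities $G$ has at most one edge, so $\Omega_G$ is acyclic in weights at least $2$. Filtering by $\dim\sigma$ shows that the corresponding summand of $T(n)$ is acyclic. The summand of weight $0$ is $S_*(X(n);\C)$, and $X(n)$ is convex. It therefore accounts for $H_0$ and nothing else, and $H_{N-1}\K_N(2)$ has weight $1$. Thus $\delta$ acts by $0$ on $H_0$ and by $N-1$ on $H_{N-1}\K_N(2)$, which proves (2).

Lemmas~\ref{euler} and~\ref{psi} now give quasi-isomorphisms of pseudo-operads
\[
S_*\K_N\longleftarrow Z\longrightarrow H_*\K_N .
\]
On $A$, each of them is $\pi$ followed by the multiplication of its target. Lemma~\ref{strict} completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
The cosimplicial object associated with a multiplicative operad is functorial. So Theorem~\ref{main} joins $S_*(\K_N^\bullet)$ to $H_*(\K_N^\bullet)$ by levelwise quasi-isomorphisms. These induce isomorphisms of spectral sequences from $E^1$ on. The spectral sequence of $H_*(\K_N^\bullet)$ has no differentials after $d^1$, because the internal differential is zero.
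\end{proof}

\end{document}
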